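\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\EE}{{\cal E}}
\newcommand{\BB}{{\cal B}}
\newcommand{\tin}{t_{\rm in}}
\newcommand{\tout}{t_{\rm out}}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf Fully developed chaos in slow classical collisions\\
between ions and atoms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm
{\bf Abstract}
Collisions between a hydrogen atom and a bare nucleus are studied
analytically, with all three particles moving classically in space. Both
nuclei have mass $M$. It is proved that, at any fixed fraction of the
ionization threshold velocity and for large $M$, the uncertainty exponent is
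at most $C/\ln M$. The capacity dimension of the boundary between excitation
and charge transfer therefore tends to the dimension of the whole space of
initial conditions. For collinear collisions the same holds for the Hausdorff
dimension.
\vskip 0.5cm
PACS numbers: 05.45.-a, 34.70.+e

\newpage

The Classical Trajectory Monte Carlo (CTMC) method [1] obtains ion--atom cross
sections by following an ensemble of classical orbits and counting how they
end. Katsonis and Varvoglis [2] proposed that its insensitivity to
perturbations is due to chaos. To test this idea, Sattin and Salasnich [3]
measured the capacity dimension of the singularities in impact-parameter scans
of proton--hydrogen collisions. They found that it jumps to about one when the
velocity falls below $0.06$ atomic units. Their later coplanar study [4] found
a more gradual rise. Both results are fits over a finite range of scales.

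We know of no proof that the dimension is large in this system. Dimension one
is expected in nonhyperbolic scattering, on heuristic and numerical grounds
[5]. The closest rigorous result known to us is that of Gorodetski and
Kaloshin [6]. Using homoclinic tangencies, they show that the oscillatory
motions of two restricted gravitational problems have full Hausdorff dimension
for Baire generic parameters in certain open sets. Those problems reduce to
maps of the plane and have no rearrangement channel.

Here we prove that, for heavy nuclei, the boundary between the outcomes of the
spatial Coulomb problem has almost full dimension at every velocity below the
ionization threshold. Two ingredients are known. Long excursions as a source
of symbolic dynamics go back to Alekseev and Moser [7]. The logarithmic jump of
an adiabatic invariant at a separatrix is due to Timofeev, to Cary, Escande and
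Tennyson, and to Neishtadt [8], and the associated maps are studied in [9]. We
derive the version of the jump that we need. What we add is a combination of
the two in which the number of branches and the largest expansion rate are of
the same large order, while the expansion out of the collinear configuration
stays bounded.

Atomic units are used. The nuclei have unit charge and mass $M$. The atom has
internal energy $-1/2$, and its electron is drawn from the microcanonical
distribution. The projectile starts at a longitudinal distance $Z$ from the
centre of mass of the atom, with relative velocity $v$ along a fixed axis. Its
impact-parameter vector is uniform in a disc centred on the axis. The space of
initial conditions thus has dimension $D=5+2=7$. Electron--nucleus collisions
are regularized [10]. The ionization threshold is
$v_I=[(2M+1)/(M(M+1))]^{1/2}$. The outcome is called excitation if the
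fragments separate with the electron bound to the target, and charge transfer
if they separate with it bound to the projectile.

Following the uncertainty exponent technique [11], call an initial condition
uncertain if the ball of radius $\epsilon$ around it contains both outcomes.
Let $f(\epsilon)$ be the probability of this event, and put
$\alpha=\limsup_{\epsilon\to0}\ln f(\epsilon)/\ln\epsilon$. Every such ball
meets the boundary of the excitation set. The lower capacity dimension $d$ of
that boundary therefore satisfies $d\ge D-\alpha$.

\stm{Theorem}{\it There is an absolute constant $C$ with the following
property. Fix $0<k<1$, fix $Z$ large enough, and let $v=\sqrt k\,v_I$. For all
sufficiently large $M$,
\beq
\alpha\le\frac{C}{\ln M},\qquad d\ge 7-\frac{C}{\ln M}.
\eeq
Moreover, among collinear initial conditions, parametrized by the Kepler phase
of the electron, the common boundary of the two outcomes has Hausdorff
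dimension at least $1-C/\ln M$.}
\medskip

We first reduce the collinear motion to a map of the plane. Lemmas 1 and 2
describe this map when the electron reaches the potential ridge between the
nuclei. Lemma 3 builds a horseshoe, Lemma 4 joins it to the incoming and
outgoing channels, and Lemma 5 controls the transverse directions.

Put $\nu=(2/M)^{1/2}$. The symbol $o(1)$ refers to $\nu\to0$, constants do not
depend on $\nu$ unless this is stated, and $\asymp$ means equality up to
bounded positive factors. For large $Z$ the total energy $E$ is negative. We
rescale each orbit to $E=-1/2$, a smooth operation that preserves outcomes.

Consider planar motions with zero angular momentum. Let $R$ be the internuclear
distance. In the frame of the nuclei, write the position of the electron
relative to their midpoint as the complex number $(R/2)\sin(\theta+i\lambda)$.
Let $y/\nu$, $p$, $p_\lambda$ be the momenta conjugate to $R$, $\theta$,
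$\lambda$. The reduced masses are $\nu^{-2}$ and $(1+\nu^2/4)^{-1}$. The radial
nuclear momentum is $y/\nu-\chi/R$, where the electron's dilation generator
$\chi$ and angular momentum $\ell$ obey
\begin{align*}
(\cos^2\theta+\sinh^2\lambda)\,\chi&=p\sin\theta\cos\theta
 +p_\lambda\sinh\lambda\cosh\lambda,\\
(\cos^2\theta+\sinh^2\lambda)(\chi^2+\ell^2)&=
 (\sin^2\theta+\sinh^2\lambda)(p^2+p_\lambda^2).
\end{align*}
With $W=y^2/2+1/R+1/2$, the regularized Hamiltonian
$K=(\cos^2\theta+\sinh^2\lambda)(H-E)$ is then
\begin{align}
K={}&W(\cos^2\theta+\sinh^2\lambda)-\frac{4\cosh\lambda}{R}
-\frac{\nu y}{R}\,(p\sin\theta\cos\theta+p_\lambda\sinh\lambda\cosh\lambda)
\nonumber\\
&+\Big[2+\frac{\nu^2}{2}(1+\sin^2\theta+\sinh^2\lambda)\Big]
\frac{p^2+p_\lambda^2}{R^2}. \label{K}
\end{align}
We work on $K=0$, and a dot denotes the derivative in the regularized time $s$.
The variables $z=(R,y)$ are slow: $\dot R=\nu K_y$, $\dot y=-\nu K_R$.

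The collinear problem is $\lambda=p_\lambda=0$. The electron hits a nucleus
when $\cos\theta=0$, and at that instant $y/\nu$ is the relative momentum of
atom and ion. The value of $z$ at a collision determines the orbit up to the
symmetries $\theta\to\theta+\pi$ and $(\theta,p)\to(-\theta,-p)$. Let $T$ send
it to the value at the next collision. We suppress the label that tells which
nucleus is hit.

For $\nu=0$ the fast motion is a pendulum, $p^2=2R(1-\kappa\cos^2\theta)$, with
$\kappa=RW/4$. For $\kappa>1$ it is {\it atomic}: the electron returns to the
same nucleus. For $\kappa<1$ it is {\it molecular}: the electron alternates
between the nuclei. The two regimes meet on the curve $\Gamma=\{\kappa=1\}$.
The action between consecutive collisions is
\[
I(z)=2\sqrt{2R}\,\EE(\kappa),\qquad
\EE(\kappa)=\int_0^{\pi/2}(1-\kappa\sin^2\vartheta)_+^{1/2}\,d\vartheta .
\]
For a function $g(z)$ write $X_g=(-g_y,g_R)$. Let $\phi^t$ be the flow of
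$X_I$, which we call the averaged flow. Away from $\Gamma$,
\beq
T=\phi^{\nu}+O(\nu^3)\quad\hbox{in } C^1. \label{avg}
\eeq
Indeed, to first order $R$ changes by $\nu\int K_y\,d\theta/K_p=-\nu I_y$, and
$y$ changes by $\nu I_R$. The substitution $(p,s,\nu)\to(-p,-s,-\nu)$ shows
that $T_{-\nu}=T_\nu^{-1}$, which forces the second-order term to be that of
the flow. The estimate is uniform for large $R$ and bounded $y$. To see this
near $R=R_0$, measure $\theta-\pi/2$, $p$ and $s$ in units $R_0^{-1/2}$,
$R_0^{1/2}$ and $R_0$. The equations become a uniformly analytic perturbation
of a harmonic oscillator.

We label the averaged orbits by $c=I^2/16$ and regard functions of $c$ also as
functions of $I$. With $U=(4\kappa-1)\EE^2$, they satisfy
\beq
R=\frac{2c}{\EE^2},\qquad U(\kappa)=c(1+y^2),\qquad
\frac{d\kappa}{dt}=\frac{\sqrt c\,y}{2},\qquad
\frac{dy}{dt}=\frac{U'(\kappa)}{4\sqrt c}. \label{lev}
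\eeq
Since $U(1)=3$, a level with $0<c<3$ meets $\Gamma$ twice, at $R=2c$. It enters
the molecular region with $y<0$ and leaves it with $y>0$. Let $\tin$ and
$\tout$ be the averaged time measured from these two crossings.

On $[0,1]$ the function $\EE$ is concave, and hence so is
$(U-c)/\EE^2=4\kappa-1-c/\EE^2$. The latter is negative at $\kappa=1/4$ and
positive at $\kappa=1$, so it has one simple zero $\kappa_-$. The
Cauchy--Schwarz inequality gives $\EE(1/2)^2\le3\pi^2/16$. Therefore
$\kappa_-$ exceeds $1/2$ by a fixed amount when $c\ge\pi^2/4$. The molecular
arc lasts a time
\[
\Phi(c)=4\int_{\kappa_-}^1(U-c)^{-1/2}\,d\kappa ,
\]
which is analytic on $(0,3)$. It is {\it not constant}, because
$\Phi'\to+\infty$ as $c\uparrow3$. In fact the zero $\kappa_-$ remains simple
and smaller than $1$ in this limit, since $\EE'(1^-)=-\infty$. The part of
$\Phi'$ coming from $\kappa$ near $1$ tends to $2\int(U-3)^{-3/2}d\kappa$, and
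this diverges because $U-3=O((1-\kappa)|\ln(1-\kappa)|)$.

For $\kappa\ge1$ there is a series with positive coefficients,
\[
\EE=\frac{\pi}{4\sqrt\kappa}
\Big(1+\frac1{8\kappa}+\frac3{64\kappa^2}+\dots\Big).
\]
Its first three terms give $U>\pi^2/4$, and
$U-\pi^2/4\sim3\pi^2/(256\kappa^2)$ at infinity. Levels with $c<\pi^2/4$ thus
reach $R=\infty$ with $y^2\ge\pi^2/(4c)-1$. Levels with $c$ slightly larger
than $\pi^2/4$ are closed. On them put
\[
h^2=U-\pi^2/4=(c-\pi^2/4)+cy^2 .
\]
For large $\kappa$, $h$ is an invertible analytic function of $1/\kappa$, and
(\ref{lev}) gives
\beq
h\asymp1/R,\qquad |y|\le C/R,\qquad dt=\sqrt c\,g(h)\,h^{-3}\,|dy|, \label{far}
\eeq
with $g$ analytic and positive near $0$. Integrating, and differentiating under
the integral, we find for the duration $\Psi$ of the atomic arc
\beq
\Psi\asymp(c-\pi^2/4)^{-1},\qquad -\Psi'\asymp(c-\pi^2/4)^{-2}. \label{Psi}
\eeq

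We now turn to the neighbourhood of $\Gamma$. Fix a compact arc
$\Gamma_0\subset\Gamma$ on which $y\ne0$, and let $t$ be the averaged time
measured from it. The point $\theta=p=0$, which is the electron at rest on the
ridge, is a saddle of the pendulum. By Moser's theorem [12], an analytic
canonical change $(\theta,p)\to(u,w)$ near the saddle, analytic in the
parameter $z$, turns the frozen Hamiltonian into a function $F_0(uw,z)$. Its
generating function extends the change to all four variables and shifts $z$ by
$O(\nu)$. Successive averaging steps then remove the monomials $u^iw^j$ with
$i\ne j$. The divisors are $(i-j)\,\partial F_0/\partial(uw)$, and none is
small. All these changes can be taken to commute with
$(\theta,p)\to(-\theta,-p)$. In a fixed box $|u|,|w|\le r$ we obtain
\beq
K=F(uw,z,\nu)+O(\nu^{n_0}), \label{nf}
\eeq
with $n_0$ as large as we wish. We name the variables so that $F$ increases
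with $uw$; then $u$ expands and $w$ contracts.

Ignore the remainder for a moment. On $K=0$ we have $uw=A(z,\nu)$, where
$A(z,0)$ vanishes simply on $\Gamma$ and is positive for $\kappa<1$. The
equations of motion give $dz/d\ln|u|=\nu X_A$. A passage from a face $|w|=r$ to
a face $|u|=r$ therefore moves $z$ by the flow of $X_A$ for a time
$\nu\ln(r^2/|A|)$. The sign of $A$ decides the exit face, and hence the nucleus
hit next. The rest of the way to the next entry face is regular. So, up to an
analytic conjugacy $O(\nu)$-close to the identity, $T$ is the flow of $X_A$ for
the time $\nu L$, where $L=-\ln|A|$, followed by an analytic map
$z\mapsto z+\nu Y+O(\nu^2)$. For $|A|\ge\nu^2$ a passage lasts
$O(\ln(1/\nu))$. By Gronwall's inequality the remainder in (\ref{nf}) changes
this map by $O(\nu^{n_0-C})$ in $C^1$, which is negligible below.

Put $S(A)=A-A\ln|A|$, so that $S'=L$. Comparison with (\ref{avg}) gives $Y=X_B$
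on both sides of $\Gamma$, where $B=I-S(A(z,0))$. As $B$ is continuous and $Y$
is analytic, $B$ is analytic across $\Gamma$. Let
$\Theta=X_B\cdot\nabla A=-X_A\cdot\nabla B$ at $\nu=0$. On $\Gamma_0$ the field
$X_A$ is tangent and nonzero, and $B=2\sqrt{2R}$, so $\Theta\neq0$. It is
positive on the incoming branch and negative on the outgoing one. In the
coordinates $(A,B)$, and in a small fixed zone $|A|\le a$, one step reads
\beq
A_+=A+\nu\Theta+O(\nu^2L),\qquad B_+=B-\nu L\Theta+O(\nu^2L^2). \label{step}
\eeq
The remainders are sums of terms $\nu^2L^i$ times bounded analytic functions of
$(A,B,\nu L,\nu)$, so they may be differentiated.

To the $i$th passage we attach the number $x_i=A_i/(\nu\Theta)$. It increases
with $i$. The passages with bounded $x_i$ are called {\it central}, and there
the increment is $1+o(1)$. Put $\xi=\min_i|x_i|$.

\stm{Lemma 1}{\it Fix $\xi_0>0$. Suppose that $j=O(1/\nu)$ steps carry an orbit
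across the zone, with $\xi\ge\xi_0$. For small $\nu$:

(i) $I\circ T^j-I=\nu\Theta\ln\xi+O(\nu)$, with a constant independent of
$\xi_0$, and $\Theta$ taken at the crossing;

(ii) $\|DT^j\|\le C(\xi_0)$;

(iii) the gradients of $t\circ T^j-t$, and of $\nu x_i-t$ for a central
passage, are $o(1)$;

(iv) a point of the orbit outside the zone is $|t|/\nu+O(1)$ steps from a
central passage, and its action differs from the value of $B$ at that passage
by $O(\nu\ln(1/\nu))$. This uses only the passages in between.}

\pf Put $J=B+S(A)$, which equals $I+O(\nu)$ at the edges of the zone. With
$\Delta=A_+-A$, equation (\ref{step}) gives
\beq
J_+-J=S(A+\Delta)-S(A)-L\Delta+O(\nu^2L^2). \label{dJ}
\eeq
The values $A_i$ are spaced by $\asymp\nu$. Hence the sums of $\nu L^2$ and of
$\nu^2/A^2$ over the zone are bounded. The second bound depends on $\xi_0$ only
through the central passages.

Let $\hat J=J+\frac12\nu\Theta\ln|A|$. For $|A|\ge C\nu$ the right side of
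(\ref{dJ}) is $-\Delta^2/(2A)+O(\nu^3/A^2+\nu^2L^2)$. The leading term cancels
in the increment of $\hat J$, so these steps change $\hat J$ by $O(\nu)$ in
total. In each of the boundedly many other steps the terms in $\nu\ln\nu$
cancel, leaving
\[
\hat J_+-\hat J=\tfrac12\nu\Theta\,(\ln|x|+\ln|x_+|)+O(\nu).
\]
All the $|x_i|$ except the smallest are at least $1/2-o(1)$. Summing gives (i),
and a partial sum gives the statement on the action in (iv).

Use $(J,A)$ as coordinates, so that $\partial_A$ at fixed $J$ acts as
$\partial_A-L\partial_B$. We have $|L_+-L|\le C\nu/|A|$ and
$|L_+-L+\Delta/A|\le C\nu^2/A^2$, with $C=C(\xi_0)$. Differentiating
(\ref{step}) and (\ref{dJ}) gives
\beq
\frac{\partial(J_+,A_+)}{\partial(J,A)}=
\begin{pmatrix}1+O(\nu^2/|A|)&O(\nu^2/A^2)\\ O(\nu)&1+O(\nu L)\end{pmatrix}.
\label{jac}
\eeq
The deviations from the identity have a bounded sum. With (\ref{avg}) this
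proves (ii).

In these coordinates the averaged time is
$t=\int_0^Adq/\Theta(q,J-S(q))$. It increases by $\nu+O(\nu^2L)$ per step,
which completes (iv). Also $dt=dA/\Theta+O(|A|)\,dJ$. Take a tangent vector of
unit initial length and a smaller zone $|A|\le a'$. By the second row of
(\ref{jac}), its component $dA$ changes in that zone by
$O(a'\ln(1/a'))+o(1)$, and $\Theta$ changes by the same order. Outside that
zone, (\ref{avg}) shows that $dt$ is conserved up to $o(1)$. Since $a'$ is
arbitrary, $dt$ is conserved up to $o(1)$ throughout. At a central passage
$dt=\nu\,dx+o(1)$, and (iii) follows.\qed

Orbits with very small $\xi$ stay on the ridge for a long time, and we use them
to change the action by a finite amount. A continuous path of orbits is called
a {\it sweep} if, for some index $q$, the number $x_q$ runs through
$[-2/3,1/4]$, while $x_i\le-2/3$ for the earlier passages in the zone.

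\stm{Lemma 2}{\it (i) A path of points approaching $\Gamma_0$ contains a sweep
if the first index with $x_i\ge-2/3$ differs by at least two between its ends.
In particular this happens if the values of $t$ at the ends differ by a large
enough multiple of $\nu$.

(ii) A sweep contains a subpath along which the point of exit from the saddle
moves continuously, within $O(\nu)$ of $\Gamma_0$, from the place of the sweep
to any prescribed point downstream. The later passages in the zone have
$x\ge1/2$. Downstream means decreasing $c$ if $y<0$, and increasing $c$ if
$y>0$.}

\pf (i) Let $q$ be one more than the smaller index. Start from the end with the
larger index, where $x_q<-2/3$, and move until $x_{q-1}$ first equals $-2/3$.
There $x_q=1/3+o(1)$. Up to that point the first $q$ steps are continuous. The
last assertion follows from Lemma 1(iv).

(ii) The orbits with $x_q=1/4$ and $x_q=-2/3$ leave the box through opposite
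faces. Start from the former, and take the maximal subpath whose orbits leave
through the same face before $z$ reaches the prescribed point. Exits are
transversal, so the exit point varies continuously. At the other end of this
subpath the exit occurs exactly at the prescribed point. Otherwise an earlier
exit, or a stay beyond that point, would persist for nearby orbits and
contradict maximality.

While an orbit is in the box, for a time $O(1/\nu)$, the product $uw$ changes
by $O(\nu^{n_0-1})$. Thus $z$ stays within $O(\nu)$ of $\Gamma$. It moves along
$\Gamma$ with speed $\asymp\nu$, in the direction of the exact solution
$\theta=p=0$, for which $\dot R=\nu y$. At the exit we have
$-o(1)\le A/(\nu\Theta)\le1/4+o(1)$, so $x_{q+1}\ge1-o(1)$.\qed

We can now build the horseshoe. Put $e=\nu^\gamma$, where $\gamma>0$ is a
sufficiently small absolute constant, and consider levels with
$c-\pi^2/4\asymp e$. On their atomic arcs, (\ref{far}) shows that the first and
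second derivatives of $(I,\tout)$ are $O(e^{-C})$. The same holds for the
inverse map, because the Jacobian is $\pm1$. An excursion takes $O(1/(\nu e))$
steps, each with an error $O(\nu^3e^{-C})$ by (\ref{avg}). So, outside the
zones,
\beq
T^l(I,\tout)=(I,\tout+l\nu)+O(\nu^{3/2})\quad\hbox{in }C^1, \label{exc}
\eeq
and the time measured from the next inward crossing is $\tin=\tout-\Psi(I)$.
Fix $t_1>0$ so that the points $\tin=-t_1$ and $\tout=t_1$ lie outside the
zones.

\stm{Lemma 3}{\it There are a rectangle
$\BB=\{|I-I_0|\le\eta\nu,\ t_a\le\tin\le t_c\}$ near $\tin=-t_1$, and
$n\asymp e^{-2}$ iterates $G_1,\dots,G_n$ of $T$, smooth on $\BB$, with the
following properties. Call a path in $\BB$ spanning if it joins the sides
$\tin=t_a$ and $\tin=t_c$.

(i) For each $i$, every spanning path has a subpath that $G_i$ maps onto a
spanning path.

(ii) $\|DG_i\|\le Q$, where $n\le Q\le Ce^{-2}$.

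(iii) If $z$, $z'$, $G_iz$ and $G_{i'}z'$ lie in $\BB$ and $i\ne i'$, then
$|z-z'|\ge\nu/Q$.

\noindent The constants are absolute.}

\pf Write $\xi$ and $\xi'$ for the parameters of the inward and outward
crossings. Applying Lemma 1(i) twice, one collision changes the action by
\beq
\nu\,(\Theta_{\rm in}\ln\xi-|\Theta_{\rm out}|\ln\xi')+O(\nu). \label{kick}
\eeq
We look for a short segment of constant $I$ on which this takes both signs. We
use constants $1\gg\xi_a\gg\xi_b\gg\xi_c>0$, chosen in this order.

Consider the orbits that have $x=\xi_a$ at an inward passage and then have
$c-\pi^2/4\in[e,2e]$. On the molecular arc $\tout=\tin-\Phi(c)$. As $\Phi$ is
analytic and not constant, it varies over this range by at least $e^m/C$ for
some integer $m$. This is much larger than $\nu$ if $\gamma m<1$. By Lemmas
1(iv) and 2(i), these orbits contain an outward sweep. Choose the one with
$x_q=-1/2$, and follow it back to a point $z_a$ with $\tin=-t_1+O(\nu)$. Put
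$I_0=I(z_a)$. At $z_a$ we have $\xi=\xi_a$ and $\xi'=1/2+o(1)$, so
(\ref{kick}) is at most $-2\nu$.

Now increase $\tin$ along the level $I=I_0$. By Lemma 1(iii), the central
values $x_i$ increase at the rate $(1+o(1))/\nu$. Hence $\xi$ rises from
$\xi_a$ to about $1/2$ and then falls to $\xi_b$. Let $I'$ be the action at a
fixed iterate on the molecular arc. By Lemma 1(i), $I'$ takes the value
$I'(z_a)$ again at a point $z_b$ of the falling part, and
$\xi(z_b)\le C\xi_a$. Therefore $\tin(z_b)-\tin(z_a)$ lies between $3\nu/4$
and $\nu$. The images of $z_a$ and $z_b$ on the molecular arc have equal
actions, so by Lemma 1(iii) their values of $\tout$ differ by at least
$(3/4-o(1))\nu$.

Suppose that $\xi'\ge\xi_c$ on the whole segment from $z_a$ to $z_b$. By Lemma
1(ii) its image has length $O(\nu)$. By Lemma 1(iii) the outward value $x_q$
then increases from $-1/2$ by at least $3/4-o(1)$, and so passes through zero.
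This is a contradiction. Hence there is a first point $z_c$ of the segment with
$\xi'=\xi_c$. There $\xi\ge\xi_b/2$, so (\ref{kick}) is at least $2\nu$.

Let $t_a$ and $t_c$ be the values of $\tin$ at $z_a$ and $z_c$. By Lemma
1(ii),(iii) and continuation from the segment, a small constant $\eta<1$
ensures that $\xi,\xi'\ge\xi_c/2$ on all of $\BB$. An iterate $T^j$ with
bounded derivative then maps $\BB$ into $\tout=t_1+O(\nu)$. Reducing $\eta$ if
necessary, it sends the side $t_a$ into $I\le I_0-\nu$ and the side $t_c$ into
$I\ge I_0+\nu$.

Every spanning path thus has a subpath on which $I\circ T^j$ runs across
$[I_0-\eta\nu/2,I_0+\eta\nu/2]$. By (\ref{exc}), on this subpath
\beq
|I\circ T^{j+l}-I_0|\le\tfrac23\eta\nu,\qquad
\tin\circ T^{j+l}=t_1+l\nu-\Psi(I\circ T^j)+O(\nu). \label{shear}
\eeq
By (\ref{Psi}), the term $\Psi$ runs over an interval of length
$\asymp\nu e^{-2}$, the same for all paths. For $\asymp e^{-2}$ consecutive
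values of $l$, the image therefore passes from one side of
$[t_a-\nu,t_c+\nu]$ to the other. Keep every third value, and let the $G_i$ be
the corresponding maps $T^{j+l}$. This proves (i), and (ii) follows from
(\ref{Psi}) and (\ref{exc}).

Finally, the values of $\tin$ at $G_iz'$ and $G_{i'}z'$ differ by at least
$(3-o(1))\nu$, while $t_c-t_a\le\nu$. So $|G_iz-G_iz'|\ge\nu$ in (iii), and
(ii) applies because $\BB$ is convex.\qed

\stm{Lemma 4}{\it (i) There are two compact subsets of $\BB$, both met by every
spanning path, such that all spatial orbits starting near the first end in
excitation, and all those starting near the second end in charge transfer.

(ii) For $k$ and $Z$ as in the Theorem, there is an interval of collinear
initial phases that the flow maps smoothly onto a path containing a spanning
path. This persists under small perturbations of the path.}

\pf We first observe that an inward sweep on levels $c_1\le c\le2.9$ contains
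an outward sweep with $c\le c_1/2+o(1)$. Indeed, Lemma 2(ii) gives a subpath
whose orbits leave the saddle with $c$ running over $[c_1/4,c_1/2]$. By Lemma
1(iv) they reach the outward crossing after $\Phi(c)/\nu+O(1)$ further steps.
Since $\Phi$ is not constant, Lemma 2(i) applies.

(i) By (\ref{shear}), the image of a spanning path extends over a range
$\asymp\nu e^{-2}$ of $\tin$. It therefore contains an inward sweep, and hence
an outward sweep with $c\le\pi^2/8+o(1)$. In the latter, the orbits with
$x_q=-1/4$ and $x_q=1/4$ leave with the electron on different nuclei. By
(\ref{avg}) and (\ref{lev}), both reach a collision with $R\ge R_1$ and
$y\ge1/2$, where $R_1$ is any fixed large number.

Such a state escapes, and so do all nearby spatial states. While the atom has
bounded size, the interaction energy is $O(R^{-2})$ and the force is
$O(R^{-3})$. The radial kinetic energy of the receding fragments thus decreases
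by at most $O(R_1^{-2})$. Conservation of energy keeps the energy of the atom
below $-1/2+O(R^{-2})$, so its size does remain bounded. For fixed $M$, the
orbits just constructed reach this state in a bounded regularized time and
within a compact region. The closures of the two sets of starting points have
the required property.

(ii) Take $b=0$, with the electron on the degenerate ellipse pointing towards
the projectile. Let its eccentric anomaly $\varphi$ run over $[0,6\pi]$, and
follow each orbit to the collision with anomaly $6\pi$. This gives a continuous
path whose ends are related by $T^3$. After the rescaling to $E=-1/2$,
equation (\ref{lev}) gives $c=(1-k)\pi^2/4+O(1/Z)+o(1)$ on it. For large $Z$
the path thus lies on incoming levels in a compact part of $0<c<\pi^2/4$. By
Lemma 2(i) it contains an inward sweep, and hence an outward sweep with
$c<\pi^2/4$.

Apply Lemma 2(ii) to this outward sweep, with the prescribed point $c=2.9$. We
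obtain a subpath on which the outgoing action runs across
$[I_0-\eta\nu/2,I_0+\eta\nu/2]$. By Lemma 1(iv), a fixed iterate of it has
$\tout=t_1+O(\nu)$. Then (\ref{shear}) applies, with its margins, and gives
$n$ disjoint phase intervals with the stated property. We choose a short one on
which the electron does not start at the nucleus.\qed

It remains to leave the axis. The transverse variational equations for zero
angular momentum come from the part of (\ref{K}) quadratic in
$(\lambda,p_\lambda)$.

\stm{Lemma 5}{\it Along the orbit from $z\in\BB$ to $G_iz$, solutions
$(\lambda,p_\lambda)$ of these equations grow by at most an absolute constant
factor.}

\pf Put $\omega^2=R^2W/2-R=R(2\kappa-1)$. Since $\kappa$ exceeds $1/2$ by a
fixed amount and $W\ge1/2$, we have $\omega\asymp R$. In this proof $\simeq$
means that terms with coefficients $O(\nu^2e^{-C})$ are omitted. The orbit
lasts a regularized time $O(e^{-C}/\nu)$, so their total effect is a factor
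$1+o(1)$. The quadratic Hamiltonian is
\[
K_\perp\simeq\frac{2}{R^2}(\omega^2\lambda^2+p_\lambda^2)
-\frac{\nu y}{R}\lambda p_\lambda .
\]
On the collinear orbit, (\ref{K}) and $K=0$ give
\[
\dot R\simeq\nu y\cos^2\theta,\qquad
\dot W\simeq\nu y\Big(\frac4{R^2}-\frac{2W\cos^2\theta}{R}\Big).
\]
Hence $d(R^2W)/ds\simeq4\nu y$ and
$\dot\omega/\omega\simeq\nu y(2-\cos^2\theta)/(2\omega^2)$. For
$P_\pm=\omega\lambda^2\pm p_\lambda^2/\omega$ we find
\[
\dot P_+\simeq\Big(\frac{\dot\omega}{\omega}-\frac{2\nu y}{R}\Big)P_-,\qquad
\frac{d}{ds}(\lambda p_\lambda)\simeq-\frac{4\omega}{R^2}P_- .
\]
The corrected form
\[
\hat P=P_++\nu\,\frac{R^2}{4\omega}\Big(\frac{y}{\omega^2}-\frac{2y}{R}\Big)
\lambda p_\lambda=(1+o(1))P_+
\]
therefore satisfies $d\hat P/ds\simeq-\nu y\cos^2\theta\,P_-/(2\omega^2)$.
Since $|P_-|\le P_+$, it suffices to bound
$\int\nu|y|R^{-2}\cos^2\theta\,ds$.

The part of the orbit with $R\le R_1$ lasts a time $O(1/\nu)$ and contributes
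$O(1)$. For $R>R_1$, the integral of $\cos^2\theta$ over one step is the
physical Kepler period, which is bounded. Also $|y|\le C/R$. This part thus
contributes at most $C\int R^{-3}dt$ along the averaged orbit, which is bounded
by (\ref{far}).\qed

\noindent{\it Proof of the Theorem.}
Fix a large $M$. The regularized spatial flow is smooth and commutes with
rotations about the axis, whose fixed set is the collinear problem. Extend
$\BB$ to a local section with coordinates $(z,\zeta)$, where
$\zeta\in\mathbb R^8$ and rotation by $\pi$ acts as $\zeta\to-\zeta$. The $G_i$
extend to return maps near $\zeta=0$, and by symmetry their derivatives at
$\zeta=0$ are block diagonal.

The transverse block consists of two copies of the planar one. The latter acts
on the total angular momentum, on $(\lambda,p_\lambda)$, and on the tilt of the
internuclear axis. It is triangular, because the angular momentum is conserved
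and the tilt does not affect the other variables. Its diagonal blocks are $1$,
the matrix of Lemma 5, and $1$. Weighting these variables by factors that
depend on $M$ makes the off-diagonal blocks as small as we please. So there are
an absolute constant $\Lambda>1$ and a radius $\rho=\rho(M)>0$ such that, on
the tube $\BB\times\{|\zeta|\le\rho\}$, each $G_i$ has Lipschitz constant at
most $2Q$ and multiplies $|\zeta|$ by at most $\Lambda$.

The margins in (\ref{shear}) are of order $\nu$. For small $\rho$, Lemma 3(i)
therefore holds for paths with $|\zeta|\le\rho/\Lambda$ whose projection spans
$\BB$. Lemma 3(iii) holds in the tube with $2Q$ in place of $Q$. By Lemma 4(i),
each path in the tube whose projection spans $\BB$ contains both outcomes.

Near the interval of Lemma 4(ii), use coordinates $(\varphi,\beta)$ on the
ensemble, with $\beta\in\mathbb R^6$ vanishing on collinear data. The
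probability has a smooth positive density there. The map to the section is
smooth and satisfies $|\zeta|\le C'|\beta|$. From now on $c'$ and $C'$ denote
positive constants that may depend on $M$, $k$ and $Z$.

Fix $N$ and $|\beta|\le c'\Lambda^{-N}$. The first $N$ returns then stay within
$|\zeta|\le\rho$. Applying Lemma 3(i) $N$ times gives $n^N$ intervals on the
line of phases, one for each sequence of maps $G_i$. Each is mapped onto a path
whose projection spans $\BB$, so each contains both outcomes. Take points in
two different intervals, apply Lemma 3(iii) at the first place where their
sequences differ, and pull back with the Lipschitz bound. This shows that the
intervals are at least $c'(2Q)^{-N}$ apart.

At least half of the intervals have length at most $C'n^{-N}$. Their
neighbourhoods of radius $c'(2Q)^{-N}/2$ on the line are disjoint. As $Q\ge n$,
these neighbourhoods consist of uncertain points for $\epsilon_N=C'n^{-N}$,
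once $C'$ is enlarged. Integration over $\beta$ gives
\beq
f(\epsilon_N)\ge c'\Big(\frac{n}{2Q\Lambda^6}\Big)^N .
\eeq
Since $f$ is monotone, $\alpha\le\ln(2Q\Lambda^6/n)/\ln n$. The numerator is
bounded by an absolute constant, while $n\asymp e^{-2}\asymp M^\gamma$. This
proves (1).

For $\beta=0$ the construction continues indefinitely and gives nested closed
intervals. Give each interval of generation $N$ the mass $n^{-N}$. A set of
diameter less than $c'(2Q)^{-N}$ meets at most one of them. All but countably
many nested sequences shrink to a point, and that point is a limit of both
outcomes. By the mass distribution principle [13], these points form a set of
Hausdorff dimension at least $\ln n/\ln(2Q)\ge1-C/\ln M$.\qed

We conclude that the fully developed chaos reported in [3] is a true property
of the three-dimensional problem in the limit of heavy nuclei. It is present at
every fixed fraction of the threshold velocity and at arbitrarily small scales.
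For each $\delta>0$ and all large $M$, reducing the uncertain fraction to $f$
requires a precision of order $f^{1/\delta}$ or finer in the initial data.

The limits of the result should be stated. We have not computed $C$ or the
lower bound on $M$, so no numerical bound is certified at $M=1836$, and we do
not prove $\alpha=0$ at finite $M$. The exponent refers to perturbations of all
the initial coordinates, or of the Kepler phase in the collinear case, whereas
[3] varied the impact parameter alone. Velocities $v\ge v_I$ are not treated.
For protons $v_I\approx0.033$, so the value $0.06$ found in [3] is not
explained here. Finally, our orbits lie close to the collinear configuration.
They bound the exponent of the whole CTMC ensemble, but they do not show that
most of the phase space is chaotic, as the proposal of [2] would require.

\newpage
\section*{References}
\parindent=0pt
\parskip=6pt

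[1] R. Abrines and I.C. Percival, Proc. Phys. Soc. {\bf 88}, 861 (1966)

[2] K. Katsonis and H. Varvoglis, J. Phys. B {\bf 28}, L483 (1995)

[3] F. Sattin and L. Salasnich, J. Phys. B {\bf 29}, L699 (1996),
arXiv:chao-dyn/9608009

[4] F. Sattin and L. Salasnich, arXiv:chao-dyn/9810015 (1998)

[5] Y.-T. Lau, J.M. Finn and E. Ott, Phys. Rev. Lett. {\bf 66}, 978 (1991)

[6] A. Gorodetski and V. Kaloshin, arXiv:2610.25750 (2026)

[7] V.M. Alekseev, Math. USSR Sbornik {\bf 5}, 73 (1968); J. Moser,
{\it Stable and Random Motions in Dynamical Systems}, Princeton University
Press (1973)

[8] A.V. Timofeev, Sov. Phys. JETP {\bf 48}, 656 (1978); J.R. Cary, D.F.
Escande and J.L. Tennyson, Phys. Rev. A {\bf 34}, 4256 (1986); A.I. Neishtadt,
J. Appl. Math. Mech. {\bf 51}, 586 (1987)

[9] A. Neishtadt, C. Sim\'o, D. Treschev and A. Vasiliev, arXiv:math/0611468
(2006); S.V. Bolotin, Russian Math. Surveys {\bf 73}, 725 (2018); S.V. Bolotin,
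Trudy Mat. Inst. Steklova {\bf 322}, 38 (2023)

[10] E.L. Stiefel and G. Scheifele, {\it Linear and Regular Celestial
Mechanics}, Springer (1971)

[11] C. Grebogi, S.W. McDonald, E. Ott and J.A. Yorke, Phys. Lett. A {\bf 99},
415 (1983); S. Bleher, C. Grebogi, E. Ott and R. Brown, Phys. Rev. A {\bf 38},
930 (1988)

[12] J. Moser, Comm. Pure Appl. Math. {\bf 11}, 257 (1958)

[13] K. Falconer, {\it Fractal Geometry}, Wiley (1990), chap. 4

\end{document}
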